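\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\otp}{\mathrm{otp}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\NS}{{\sf NS}_{\omega_1}}
\newcommand{\MM}{{\sf MM}}
\newcommand{\BMM}{{\sf BMM}}
\newcommand{\PFA}{{\sf PFA}}
\newcommand{\BPFA}{{\sf BPFA}}
\newcommand{\SRP}{{\sf SRP}}
\newcommand{\MA}{{\sf MA}_{\aleph_1}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\Ht}{H_{\aleph_2}}
\newcommand{\dd}{\boldsymbol{\delta}^1_2}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}

\title{Fragments of Martin's Maximum and the definability of the nonstationary ideal}
\author{Claude}
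\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martin's Maximum implies that the nonstationary ideal on $\omega_1$ is not $\Pi_1$-definable over $\Ht$. We determine how much of the axiom is compatible with such a definition. From a supercompact cardinal we obtain a model in which the ideal is $\Pi_1$-definable in a parameter, and $\MM^{++}$ holds for every stationary set preserving poset that does not put the old $\Ht$ into a transitive model of a fixed fragment of its own theory. In particular $\PFA^{++}$, the Strong Reflection Principle and $\MM^{++}(\mathfrak c)$ all hold. We also show that a restriction of this form cannot be avoided.
\end{abstract}

\section{Introduction}

The nonstationarity of a set $S\subseteq\omega_1$ has a witness of size $\aleph_1$, namely a club that misses $S$. So the ideal $\NS$ is $\Sigma_1$-definable over $\Ht$, and it is $\Pi_1$-definable just in case stationarity has witnesses of the same kind. The strongest forcing axioms rule this out, whatever parameter from $\Ht$ is allowed. Hoffelner, Larson, Schindler and Wu \cite{HLSW1} proved this from Woodin's axiom $(*)$, and also from Bounded Martin's Maximum ($\BMM$) together with a Woodin cardinal. Schindler and Sun proved it from Martin's Maximum ($\MM$), as reported in \cite{HLSW2}.

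On the positive side, a $\Pi_1$ definition is consistent with $\BPFA$, and with $\MA$ plus the saturation of $\NS$ \cite{HLSW1}. It also exists if $\NS$ is $\aleph_1$-dense, which is compatible with Todor\v{c}evi\'c's Strong Reflection Principle $\SRP$ (see \cite{FS}) but not with $\MA$. The strongest forcing axiom treated in these papers is $\PFA$ \cite{HLSW2}. The model of \cite{HLSW2} violates Canonical Function Bounding, one of the weakest consequences of saturation, and the authors ask whether this is necessary.

We show that the dividing line lies immediately below $\MM$ itself. Write \emph{ssp} for ``preserves stationary subsets of $\omega_1$''. In Section \ref{coding} we list a theory $T$ which $\Ht$ satisfies under $\MM$. Call a poset \emph{tame} if it is ssp and forces that $\Ht^V$ is not an element of any transitive model of $T$. Recall that $\MM^{++}$ holds for a poset $\bbQ$ if, given $\aleph_1$ many dense sets and $\aleph_1$ many names for stationary subsets of $\omega_1$, some filter on $\bbQ$ meets the dense sets and interprets the names as stationary sets.

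\begin{thm}\label{main}
Let $\delta$ be a supercompact cardinal. There is a semi-proper forcing extension in which $\delta=\omega_2$, $\NS$ is $\Pi_1$-definable in a parameter from $\Ht$, and $\MM^{++}$ holds for all tame posets. In this extension an ssp poset is tame as soon as it has one of the following properties:
\begin{enumerate}
\item it is proper;
\item it does not increase $\dd$;
\item it does not collapse $\omega_3$;
\item it adds no Cohen real, or it adds no dominating real.
\end{enumerate}
\end{thm}

Thus $\PFA^{++}$, $\SRP$, $\MM^{++}(\mathfrak c)$ (the axiom for ssp posets of size at most the continuum) and Jensen's Subcomplete Forcing Axiom hold there simultaneously. In particular $\NS$ is saturated, so the question from \cite{HLSW2} has a positive answer. By the results of \cite{HLSW1}, $(*)$ fails in the model, and $\BMM$ fails if there is a Woodin cardinal above $\delta$. So the conjunction of these four fragments of $\MM^{++}$ does not imply $\BMM$, and the theorem of Asper\'o and Schindler \cite{AS} that $\MM^{++}$ implies $(*)$ needs posets with none of the properties (1)--(4). The parameter in Theorem \ref{main} is necessary, already under $\PFA$ \cite[Corollary 4.13]{LSS}.

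The next theorem says that tameness is the right restriction. A \emph{completion} of a poset $\bbQ$ will mean an ssp poset of the form $(\bbQ\restrict q)*\dot\bbR$, where $q\in\bbQ$ and $\dot\bbR$ is forced to add no reals.

\begin{thm}\label{sharp}
\begin{enumerate}
\item In the model of Theorem \ref{main}, let $\bbQ$ be ssp. If $\bbQ$ is tame, then $\MM^{++}$ holds for all its completions. If it is not, then even the bounded forcing axiom fails for one of them.
\item Assume $\MA$, and let $\NS$ be $\Pi_1$-definable in $A\in\Ht$. There is a theory $T_A$, with parameter $A$ and true in $\Ht$, with the following property. If an ssp poset can put $\Ht^V$ into a transitive model of $T_A$, then the bounded forcing axiom fails for one of its completions.
\end{enumerate}
\end{thm}

The method also gives a separation above $\MM$. Larson \cite{Larson} showed that $\MM^{+\omega}$, where only countably many names for stationary sets are allowed, does not imply $(*)$. We can allow $\aleph_1$ many names for all tame posets.

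\begin{thm}\label{mm}
If there are two supercompact cardinals, then in some forcing extension $\MM$ holds, $\MM^{++}$ holds for all tame posets, and $\BMM^{++}$ fails. In particular $\MM+\PFA^{++}+\MM^{++}(\mathfrak c)$ does not imply $\BMM^{++}$.
\end{thm}

Theorem \ref{main} is derived from Theorem \ref{detail} below, and its proof runs as follows. As in \cite{Hoffelner, HLSW1}, the witness to the stationarity of $S$ is a transitive model which regards $S$ as stationary and can be trusted. In those papers the trusted models are marked by coding forcings. Here nothing is marked. We run the usual Laver iteration for tame posets, with some proper forcing in between, and prove that \emph{every} transitive model of $T$ containing one fixed set can be trusted. By work of Caicedo and Veli\v{c}kovi\'c \cite{CV}, such models are determined by their heights, so it is enough to show that none of them ends in the middle of a step of the iteration. The proper steps are handled by a theorem of Foreman and Magidor \cite{FM} on $\dd$, and the Laver steps by tameness. Limit stages of countable cofinality need a separate argument, since it is there that $\dd$ grows.

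We do not know whether $\BMM$ alone is compatible with a $\Pi_1$ definition of $\NS$.

\section{A tower of models}\label{coding}

By $\ZFC^-$ we mean $\ZFC$ without Power Set, formulated with Collection and the wellordering principle. The height of a transitive set $N$ is written $o(N)$. Fix a ladder system $\vec C=\langle C_\alpha:\alpha<\omega_1\text{ limit}\rangle$ and a sequence $\langle d_\alpha:\alpha<\omega_1\rangle$ of infinite, almost disjoint subsets of $\omega$. Let $c$ be the pair of these two sequences. A transitive model of $\ZFC^-$ containing $c$ computes $\omega_1$ correctly. We call such a model \emph{correct} if every subset of $\omega_1$ that it regards as stationary is stationary.

We first recall the coding of \cite{CV}. A \emph{triple} is a sequence $t=(\beta,\gamma,\varepsilon)$ of ordinals of cofinality $\omega_1$ with $\omega_1<\beta<\gamma<\varepsilon<\omega_2$. It is \emph{below} $\theta$ if $\varepsilon<\theta$. A pair $a\subseteq b$ of countable subsets of $\varepsilon$ is \emph{suitable} for $t$ if $\omega_1,\beta,\gamma\in a$ and, for each $\rho\in\{\omega_1,\beta,\gamma,\varepsilon\}$, the set $b\cap\rho$ has no largest element and $a\cap\rho$ is bounded in it. In that case the four sets
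\[
x_\rho=\{\,|C_{\otp(b\cap\rho)}\cap\otp(b\cap\xi)|:\xi\in a\cap\rho\,\}
\]
are finite. Let $n=\sup x_{\omega_1}$, and remove the numbers below $n$ from the other three sets. List in increasing order the maximal intervals $I_k$ of $\omega$ that avoid $x_\beta$ and meet both $x_\gamma$ and $x_\varepsilon$. If there are at least $n$ of them, form the string of length $n$ whose $k$-th digit is $0$ if $\min(I_k\cap x_\gamma)\le\min(I_k\cap x_\varepsilon)$, and $1$ otherwise. Let $s_t(a,b)\in2^\omega$ be this string followed by zeros. When there is no such string, $s_t(a,b)$ is the zero sequence. We use only that $s_t$ is absolute and that, on suitable pairs, its value depends only on the four sets $x_\rho$.

A \emph{filtration} of $\varepsilon$ is a continuous $\subseteq$-increasing sequence $\langle a_i:i<\omega_1\rangle$ of countable sets with union $\varepsilon$. The triple $t$ is \emph{stabilized} if there is a filtration of $\varepsilon$ such that, for club many $j$, the limit
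\[
\lim_{i\to j}s_t(a_i,a_j)
\]
exists in $2^\omega$. It \emph{codes} the real $r$ if, for some filtration and club many $j$, this limit is $r$. Both notions are upward absolute. Any two filtrations agree on a club, so a triple codes at most one real. The definitions in \cite{CV} are slightly more demanding, and so the following is contained in that paper.

\begin{thm}[Caicedo--Veli\v{c}kovi\'c]\label{cv}
Under $\BPFA$, every triple is stabilized and every real is coded by a triple.
\end{thm}

The next observation is also theirs.

\begin{lemma}\label{transfer}
Let $M$ be a transitive model of $\ZFC^-$ with $c\in M$. If $t$ is stabilized in $M$ and $t$ codes $r$, then $r\in M$.
\end{lemma}

\begin{proof}
Let $\vec a\in M$ witness stabilization, and let $\vec b$ witness coding. Let $D$ be a club on which they agree, and let $j$ be a limit point of $D$ lying in the two witnessing clubs. Then $\lim_{i\to j}s_t(a_i,a_j)$ exists and belongs to $M$. Computing it along $D\cap j$ shows that it is $r$.
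\end{proof}

We need to stabilize all triples at once without adding reals. The poset below is a variant of Moore's forcing for the Mapping Reflection Principle \cite{Moore}, which \cite{CV} applies to one triple at a time.

\begin{lemma}\label{stabilize}
There is a proper poset $\bbS$ which adds no reals and forces that every triple of the ground model is stabilized.
\end{lemma}

\begin{proof}
A condition is a continuous $\subseteq$-increasing sequence $\langle a_i:i\le\zeta\rangle$, with $\zeta<\omega_1$, of countable subsets of $\omega_2$ such that
\[
\lim_{i\to j}s_t(a_i\cap\varepsilon,a_j\cap\varepsilon)\text{ exists}
\]
whenever $j\le\zeta$ is a limit ordinal and $t=(\beta,\gamma,\varepsilon)$ is a triple with entries in $a_j$. The order is end-extension. Any countable superset of the last term of a condition may be appended to it.

Take large regular cardinals $\chi\ll\theta$, a countable $X\prec H_\theta$ containing $\vec C$, $\bbS$ and $H_\chi$, and $p_0\in X\cap\bbS$. Let $b=X\cap\omega_2$. Enumerate the dense subsets of $\bbS$ in $X$ as $D_n$, and the triples in $X$ as $t_n=(\beta_n,\gamma_n,\varepsilon_n)$. Let $U$ be an ultrafilter on the set of countable $Y\prec H_\chi$ with $Y\in X$, such that $\{Y:z\in Y\}\in U$ for each $z\in X\cap H_\chi$. By compactness of $2^\omega$ we may let
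\[
r_k=\lim_{Y\to U}s_{t_k}(Y\cap\varepsilon_k,b\cap\varepsilon_k).
\]

Given $p_n\in X$, choose one of these models $Y$ which contains $\bbS,p_n,D_n,t_0,\dots,t_n$ and satisfies
\[
s_{t_k}(Y\cap\varepsilon_k,b\cap\varepsilon_k)\restrict n=r_k\restrict n\qquad(k\le n).
\]
The pairs appearing here are suitable, because $Y\in X$ and the relevant ordinals have cofinality $\omega_1$. The sets $x_\rho$ are finite. So there is a finite $e\subseteq Y\cap\omega_2$ such that every $a$ with $e\subseteq a\subseteq Y\cap\omega_2$ gives suitable pairs $(a\cap\varepsilon_k,b\cap\varepsilon_k)$ with the same sets $x_\rho$, for all $k\le n$. Working in $Y$, append to $p_n$ a term containing $e$, and extend the result to some $p_{n+1}\in D_n\cap Y$. Each new term $a$ lies between $e$ and $Y\cap\omega_2$, so $s_{t_k}(a\cap\varepsilon_k,b\cap\varepsilon_k)$ agrees with $r_k$ below $n$ for $k\le n$.

By density, the terms of $\bigcup_np_n$ have union $b$. Appending $b$ gives a condition, since the limit required for $t_k$ exists and equals $r_k$. This condition extends a member of $D_n\cap X$ for each $n$. Hence $\bbS$ is proper and adds no reals. The generic sequence is a filtration of $\omega_2^V$, and its trace on $\varepsilon$ stabilizes $(\beta,\gamma,\varepsilon)$.
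\end{proof}

\begin{defn}
The theory $T$ consists of the following statements, and $T_0$ consists of the first three.
\begin{enumerate}
\item[(T1)] $\ZFC^-$ holds, $\omega_1$ exists, and every set has size at most $\aleph_1$.
\item[(T2)] $\MA$.
\item[(T3)] Relative to any ladder system, every triple is stabilized and every real is coded by a triple.
\item[(T4)] On every tree of height $\omega_1$ there is a function $F$ into $\omega$ such that $y$ and $z$ are comparable whenever $x\le y,z$ and $F(x)=F(y)=F(z)$.
\item[(T5)] For every set $\mathcal S$ of stationary subsets of $\omega_1$ there is a stationary $D\subseteq\omega_1$ such that $S\setminus D$ is stationary for all $S\in\mathcal S$.
\item[(T6)] For every ordinal $\gamma>0$ there is a real $x$ such that $L[x]$ contains a surjection from $\omega_1$ onto $\gamma$.
\end{enumerate}
\end{defn}

In (T3) the bound $\omega_2$ is of course omitted from the definition of a triple. By Theorem \ref{cv}, $\BPFA$ implies that $\Ht\models T_0$. In $\Ht$, (T4) follows from $\PFA$ by a theorem of Baumgartner \cite{Baumgartner}. Statement (T5) says that $\NS$ is not $\aleph_1$-dense, and follows from $\MA$ by a theorem of Taylor \cite{Taylor}. For (T6), let
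\[
u=\sup\{(\omega_1^+)^{L[x]}:x\text{ is a real}\}\le\omega_2,
\]
where $\omega_1$ is the true $\omega_1$. If all reals have sharps, then $u=\dd$. Woodin \cite[Theorem 3.17]{Woodin} showed that $\dd=\omega_2$ if $\NS$ is saturated and $\mathcal P(\omega_1)^\#$ exists. Altogether:
\begin{equation}\label{truth}
\text{if $\PFA$ holds, $\NS$ is saturated and every set has a sharp, then $\Ht\models T$.}
\end{equation}

A \emph{level} is a transitive model of $T_0$ containing $c$. A \emph{$T$-level} is a level that satisfies $T$. By (T6), every $T$-level $N$ has $o(N)\le u$.

Given $x\subseteq\omega$, let $E_x$ be the set of pairs $(\alpha,\beta)$ of countable ordinals such that $x\cap d_{\langle\alpha,\beta\rangle}$ is infinite, using G\"odel's pairing function. If $E_x$ is wellfounded, let $[x]$ be the value at $0$ of its collapsing function; otherwise let $[x]=\emptyset$. The map $x\mapsto[x]$ is absolute to transitive models of $\ZFC^-$ containing $c$. By almost disjoint coding, each element of a level $N$ is $[x]$ for some real $x\in N$. The next lemma elaborates on the uniqueness argument of \cite{CV}.

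\begin{lemma}\label{tower}
\begin{enumerate}
\item If $N$ and $N'$ are levels with $o(N)\le o(N')$, then $N=N'$ or $N\in N'$.
\item Let $M$ be the union of a nonempty set of levels, and let $N'$ be a level. If $o(M)=o(N')$ then $M=N'$, and if $o(M)<o(N')$ then $M\in N'$.
\item If an inner model $U$ of $\ZFC$ contains $c$ and all the reals of a level $N$, then $N\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K(\theta)$ be the set of $[x]$ such that $x$ is coded by a triple below $\theta$. Let $N$ be a level. Every triple below $o(N)$ is a triple in the sense of $N$, so it is stabilized in $N$. By Lemma \ref{transfer} and (T3), the reals of $N$ are exactly the reals coded by triples below $o(N)$. So $N=K(o(N))$. It follows that $M=K(o(M))$ for $M$ as in (2).

Now let $P$ be a transitive model of $\ZFC^-$ with $M\cup\{o(M)\}\subseteq P$. Every real of $M$ is coded by a triple below $o(M)$ with a witness in $M$, and coding is upward absolute. Hence $K(o(M))^P=M$. Each triple codes at most one real, so Replacement in $P$ gives $M\in P$. Taking $P=N'$ proves (2), of which (1) is a special case. In (3) we have $N\subseteq U$, and we take $M=N$ and $P=U$.
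\end{proof}

\section{Tame forcing}

We use the following theorem of Foreman and Magidor \cite{FM}, and include the short proof.

\begin{lemma}\label{fm}
If every set has a sharp, then proper forcing does not change $u$.
\end{lemma}

\begin{proof}
Let $\bbQ$ be a proper poset on an ordinal, let $\dot x$ be a nice name for a real, and let $B$ be a set of ordinals coding both. Let $h\subseteq\bbQ$ be generic and $x=\dot x^h$. By properness, there is in $V$ a countable $X\prec H_\theta$ containing $\bbQ,\dot x,B,B^\#$ such that $h$ is $X$-generic. Let $\pi$ be the collapsing map of $X$. Since $\pi(B^\#)=\pi(B)^\#$, every subset of $\pi(\bbQ)$ in $L[\pi(B)]$ lies in the range of $\pi$. So $\pi[h\cap X]$ is generic over $L[\pi(B)]$, and $x$ lies in the resulting extension. The poset $\pi(\bbQ)$ has size less than $\omega_1^V$ in $L[\pi(B)]$. Therefore $(\omega_1^+)^{L[x]}\le(\omega_1^+)^{L[\pi(B)]}$. The right side is at most $u^V$, as $\pi(B)$ is coded by a real of $V$.
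\end{proof}

In an ssp extension of $V$, a \emph{cap} is a transitive model of $T$ having $\Ht^V$ as an element. Every cap is a $T$-level, and an ssp poset is tame just when it adds no cap.

\begin{lemma}\label{examples}
An ssp poset $\bbQ$ is tame in each of the following cases.
\begin{enumerate}
\item $\bbQ$ forces $u\le\omega_2^V$. This holds if $\bbQ$ is proper and every set has a sharp.
\item $\bbQ$ adds no Cohen real, or adds no dominating real.
\item $\bbQ$ preserves $\omega_3$. This holds if $|\bbQ|\le\aleph_2$.
\item $\bbQ$ is a completion of a tame poset.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\subseteq\bbQ$ be generic, let $\kappa=\omega_2^V$, and suppose that $N\in V[h]$ is a cap. In $V[h]$ we have $\kappa<o(N)\le u$, which with Lemma \ref{fm} gives (1). In $N$ the set $\Ht^V$ has size $\aleph_1$ and $\MA$ holds. So $N$ contains a Cohen real and a dominating real over $V$, which gives (2). Part (4) follows from Lemma \ref{tower}(3).

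For (3), suppose that $\omega_3^V$ is a cardinal in $V[h]$. By a theorem of Shelah \cite[Lemma VII.4.9]{Shelah}, if $\kappa$ is regular and $\kappa^+$ remains a cardinal in an outer model, then $\mathrm{cf}(\kappa)=\mathrm{cf}(|\kappa|)$ there. So $\kappa$ has cofinality $\omega_1$ in $V[h]$, and hence in $N$. Choose in $N$ an increasing continuous sequence $\langle\kappa_i:i<\omega_1\rangle$ cofinal in $\kappa$. The functions in $V$ from some $\kappa_i$ to $2$ form a tree of height $\omega_1$ which belongs to $N$. Let $F$ be given for this tree by (T4). Each cofinal branch has a node $x$ such that $F$ takes the value $F(x)$ cofinally often on the branch, and the branch is then the downward closure of $\{y\ge x:F(y)=F(x)\}$. So the tree has at most $\aleph_1$ cofinal branches in $V[h]$. But distinct functions from $\kappa$ to $2$ in $V$ give distinct cofinal branches. Hence $\omega_3^V$ is collapsed, a contradiction.
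\end{proof}

The last lemma of this section isolates the idea behind the impossibility results of \cite{HLSW1}.

\begin{lemma}\label{kill}
Let $N$ be a transitive model of {\rm(T1)} and {\rm(T5)} containing $c$, and let $\mathcal S\in N$ be a set of stationary subsets of $\omega_1$. Then there are a set $D\in N$ which is stationary in $N$, and a poset $\bbR$ which adds no reals, forces that $D$ is nonstationary, and preserves the stationarity of each member of $\mathcal S$.
\end{lemma}

\begin{proof}
If $N$ is not correct, the trivial poset works. Otherwise apply (T5) in $N$ to $\mathcal S\cup\{\omega_1\}$, obtaining $D$. By correctness, $\omega_1\setminus D$ and all the sets $S\setminus D$ for $S\in\mathcal S$ are stationary. Let $\bbR$ shoot a club through $\omega_1\setminus D$ with countable closed conditions. This adds no reals and preserves stationary subsets of $\omega_1\setminus D$.
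\end{proof}

\section{The forcing iteration}

Let $\delta$ be supercompact and let $f\colon\delta\to V_\delta$ be a Laver function \cite{Laver}. Every set has a sharp, in $V$ and in all its set generic extensions.

The construction depends on a definable class $\Gamma$ of posets. We assume that the definition is \emph{local}, meaning that it is absolute for $\bbQ$ to inner models closed under sequences that are long enough relative to $\bbQ$. The class of tame posets is local, and it is the class used for Theorem \ref{main}.

We build a revised countable support iteration $\langle\bbB_\xi:\xi\le\delta\rangle$ of complete Boolean algebras, in Donder's formulation \cite{Fuchs}, with $\bbB_0$ trivial. For generic $G\subseteq\bbB_\delta$ we write
\[
G_\xi=G\cap\bbB_\xi,\qquad W_\xi=V[G_\xi],\qquad N_\xi=\Ht^{W_\xi},\qquad W=W_\delta.
\]
Call $\kappa\le\delta$ a \emph{Laver stage} if $\kappa$ is inaccessible and $|\bbB_\eta|<\kappa$ for all $\eta<\kappa$. To pass from $W_\xi$ to $W_{\xi+1}$ we force with three posets in succession.
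\begin{enumerate}
\item First comes a poset $\bbQ_\xi$, with generic filter $h_\xi$. If $\xi$ is a successor, $\bbQ_\xi$ adds a function from $\omega_1$ to $\omega$ by countable initial segments. If $\xi$ is a Laver stage and $f(\xi)$ is a $\bbB_\xi$-name whose value is, in $W_\xi$, a semi-proper member of $\Gamma$, then $\bbQ_\xi$ is this value. In all other cases $\bbQ_\xi$ is trivial.
\item Next comes the poset $\bbS$ of Lemma \ref{stabilize}, as defined in $W_\xi[h_\xi]$.
\item Last comes a proper poset of size less than $\delta$ which collapses $|\bbB_\xi|$ to $\aleph_1$ and forces $\Ht\models T_0$.
\end{enumerate}
A poset as in (3) exists. Indeed $\delta$ is still Mahlo, so the $V_\delta$ of the current model has a proper class of reflecting cardinals, and from any of these $\BPFA$ can be forced over it by a proper poset \cite{GS}.

We use the following standard properties of such iterations; see \cite{Fuchs}.
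\begin{enumerate}
\item[(R1)] For $\eta<\xi$, the quotient $\bbB_\xi/G_\eta$ is semi-proper in $W_\eta$.
\item[(R2)] If $\eta<\xi$ and $\xi$ has cofinality $\omega$ in $W_\eta$, then in $W_\eta$ the algebra $\bbB_\xi/G_\eta$ is the inverse limit of the earlier quotients.
\item[(R3)] If $\xi$ is a limit ordinal and there is no such $\eta$, then every real of $W_\xi$ lies in some $W_\eta$ with $\eta<\xi$.
\item[(R4)] If $\kappa$ is a Laver stage, then $\bbB_\kappa$ is the direct limit and is $\kappa$-c.c. Hence $\kappa=\omega_2^{W_\kappa}$ and $N_\kappa=\bigcup_{\eta<\kappa}N_{\eta+1}$.
\end{enumerate}
In the situation of (R3), $G_\xi$ is generic for the direct limit. Moreover $\xi$ keeps uncountable cofinality, because either its cofinality is $\omega_1$ in some earlier model, or $\xi$ is regular and $\bbB_\xi$ is $\xi$-c.c. This is why no new real appears. Note also that $\delta$ is a Laver stage and that each $N_{\eta+1}$ is a level.

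Our first lemma describes the reals at the remaining limit stages. It adapts the familiar argument that countable support iterations force {\sf CH} at such stages.

\begin{lemma}\label{omega}
Let $\eta<\xi<\delta$, and let $\langle\xi_n:n<\omega\rangle\in W_\eta$ be an increasing sequence of successor ordinals above $\eta$ with supremum $\xi$. Let $g_n\colon\omega_1\to\omega$ be the function added by $\bbQ_{\xi_n}$. Then for each $x\in\omega^\omega\cap W_\xi$ there is an $\alpha<\omega_1$ such that $g_n(\alpha)=x(n)$ for all $n$.
\end{lemma}

\begin{proof}
Work in $W_{\xi_0}$. Let $\bbA_n=\bbB_{\xi_n}/G_{\xi_0}$, and write $G^n$ for its generic filter. Let $\bbP$ be the set of threads, that is, of sequences $p$ such that $p(n)$ is a nonzero element of $\bbA_n$ and is the projection of $p(n+1)$. By (R2), $\bbP$ is dense in $\bbB_\xi/G_{\xi_0}$. A thread is the infimum of its coordinates, so it belongs to the generic filter as soon as they all do.

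Fix $p\in\bbP$ and a name $\dot x$ for an element of $\omega^\omega$. Let $X\prec H_\theta$ be countable and contain all these objects, and let $\alpha=X\cap\omega_1$. We construct a thread $\langle q_n:n<\omega\rangle$ and $\bbA_n$-names $\dot p_n$ such that:
\begin{enumerate}
\item[(a)] $q_n$ forces that $X[G^n]\cap\omega_1=\alpha$;
\item[(b)] $q_n$ forces that $\dot p_n\in\bbP\cap X[G^n]$, that $\dot p_n(n)\in G^n$, and that $\dot p_n$ decides $\dot x(n)$;
\item[(c)] $q_{n+1}$ forces that $\dot p_{n+1}\le\dot p_n$, and that $g_n(\alpha)$ is the value which $\dot p_n$ gives to $\dot x(n)$.
\end{enumerate}
The algebra $\bbA_0$ is trivial. Let $q_0=1$, and let $p_0\le p$ be an element of $\bbP\cap X$ deciding $\dot x(0)$.

Given $q_n$ and $\dot p_n$, pass to an extension by some $G^n$ containing $q_n$. By (R1), $\bbA_{n+1}/G^n$ is $\bbQ_{\xi_n}$ followed by a semi-proper poset. Choose a condition $(s,\dot r)\in X[G^n]$ of this two-step iteration below $p_n(n+1)$. Extend $s$ to an $X[G^n]$-generic function with domain $\alpha$, and then give it the value at $\alpha$ required by (c). Follow this with a name for a condition below $\dot r$ which is semi-generic for the resulting extension of $X[G^n]$. By fullness, there is a $q_{n+1}\in\bbA_{n+1}$ with projection $q_n$ which is forced by $q_n$ to represent the condition just built. It satisfies (a) and the second half of (c), and it forces $\dot p_n(n+1)\in G^{n+1}$.

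Now suppose that $q_{n+1}\in G^{n+1}$. The coordinates $p'(n+1)$ of the threads $p'\le p_n$ deciding $\dot x(n+1)$ are dense below $p_n(n+1)$. So one of them lies in $G^{n+1}$, and by elementarity we can find such a $p'$ in $X[G^{n+1}]$. Let $\dot p_{n+1}$ name it. This completes the construction.

Suppose that the thread $\langle q_n:n<\omega\rangle$ is in the generic filter. For $m\ge n$ we have $p_m\le p_n$ and $p_m(m)\in G^m$. So all coordinates of $p_n$ are in the generic filter, and therefore so is $p_n$. Thus $\langle q_n:n<\omega\rangle$ forces that $p$ is in the generic filter and that $g_n(\alpha)=\dot x(n)$ for all $n$. The lemma follows by density.
\end{proof}

We can now locate all the $T$-levels of $W$ above the first step.

\begin{lemma}\label{structure}
Let $N\in W$ be a transitive model of $T$ with $N_1\in N$. Then one of the following holds.
\begin{enumerate}
\item $N=\bigcup_{\eta<\xi}N_{\eta+1}$ for some limit ordinal $\xi\le\delta$. In this case $N$ is correct in $W$.
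\item There is a Laver stage $\kappa<\delta$ such that $N_\kappa\in N\in W_\kappa[h_\kappa]$. That is, $N$ is a cap added by $\bbQ_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check the assertion of correctness in (1). If $S\in N_{\eta+1}\subseteq N$ is stationary in $N$, then it is stationary in $W_{\eta+1}$, and so in $W$ by (R1).

Since $c\in N_1$, the model $N$ is a $T$-level, and $o(N)\le\delta$. If $o(N)=\delta$, then (1) holds by Lemma \ref{tower}(2). Otherwise let $\xi$ be least such that $o(N)\le o(N_{\xi+1})$. Then $\xi\ge1$ and $N\subseteq N_{\xi+1}$.

We claim that $N$ belongs to $W'=W_\xi[h_\xi]$. The model $W_{\xi+1}$ is a proper forcing extension of $W'$. By (T6) and Lemma \ref{fm},
\[
o(N)\le u^{W_{\xi+1}}=u^{W'}\le\omega_2^{W'}.
\]
So each real of $N$ is coded by a triple of $W'$. This triple is stabilized in the $\bbS$-extension of $W'$, and by Lemma \ref{transfer} the real lies in that extension. As $\bbS$ adds no reals, it lies in $W'$. Lemma \ref{tower}(3) now proves the claim.

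Let $M=\bigcup_{\eta<\xi}N_{\eta+1}$. By the choice of $\xi$ we have $o(M)\le o(N)$, and equality is possible only if $\xi$ is a limit. If equality holds, then $N=M$ and we have (1). So assume that $o(M)<o(N)$. Then $M\in N$ by Lemma \ref{tower}(2). As $N$ satisfies $\MA$ and regards $M$ as a set of size $\aleph_1$, some real of $N$ is not in $M$.

It follows that $\xi$ is not a successor, since in that case all reals of $W'$ would lie in $N_\xi=M$. If $\xi$ is a Laver stage, then $M=N_\xi$ by (R4), and we have (2).

It remains to rule out that $\xi$ is a limit ordinal but not a Laver stage. In this case $\bbQ_\xi$ is trivial, so $N\in W_\xi$. Since $N$ has a real outside $M$, (R3) shows that $\xi$ has cofinality $\omega$ in an earlier model. Let $\xi_n$ and $g_n$ be as in Lemma \ref{omega}. The functions $g_n$ belong to $M$, and by genericity they are pairwise distinct. The sequence $\langle g_n:n<\omega\rangle$ belongs to $W_\xi$, although it need not belong to $N$.

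Let $e\in N$ be a surjection from $\omega_1$ onto the set of functions from $\omega_1$ to $\omega$ in $M$. In $W_\xi$, choose $i_n$ with $e(i_n)=g_n$, and let $\beta<\omega_1$ be above all the $i_n$. The model $N$ contains the family of $\aleph_1$ many functions $i\mapsto e(i)(\alpha)$, for $\alpha<\omega_1$, on the countable set $\beta$. By $\MA$ in $N$ there is a function $d\colon\beta\to\omega$ in $N$ such that, for each $\alpha<\omega_1$,
\[
e(i)(\alpha)<d(i)\quad\text{for all but finitely many }i<\beta.
\]
The real $x$ given by $x(n)=d(i_n)$ lies in $W_\xi$. By Lemma \ref{omega} there is an $\alpha$ such that $e(i_n)(\alpha)=d(i_n)$ for all $n$. As the $i_n$ are distinct, this is a contradiction.
\end{proof}

The forcing axiom is obtained by the argument of \cite{FMS}.

\begin{lemma}\label{fa}
In $W$, $\MM^{++}$ holds for every semi-proper member of $\Gamma$. If $\Gamma$ is defined so as to include the tame posets, then in $W$ every ssp poset is semi-proper, $\MM^{++}$ holds for every ssp member of $\Gamma$, and $\Ht\models T$.
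\end{lemma}

\begin{proof}
Let $\bbQ=\dot\bbQ^G$ be a semi-proper member of $\Gamma$. Let dense sets $D_\alpha$ and names $\dot S_\alpha$ for stationary sets be given, for $\alpha<\omega_1$. Choose $j\colon V\to M$ with critical point $\delta$ and $j(f)(\delta)=\dot\bbQ$, such that $M$ is closed under $\lambda$-sequences for some sufficiently large $\lambda<j(\delta)$. By locality, $\bbQ$ is a semi-proper member of $\Gamma$ in $M[G]$. So step $\delta$ of the image iteration begins with $\bbQ$.

Let $h\subseteq\bbQ$ be generic over $W$, and let $k$ be generic over $W[h]$ for the rest of $j(\bbB_\delta)$. Then $j$ extends to an embedding of $W$ into $M[G][h][k]$, and this model contains $j[h]$. The filter generated by $j[h]$ meets each $j(D_\alpha)$, and it interprets $j(\dot S_\alpha)$ as a superset of $\dot S_\alpha^h$. The latter set is stationary in $M[G][h]$, and it remains so in $M[G][h][k]$ by (R1). Elementarity gives the required filter in $W$.

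Suppose now that $\Gamma$ includes the tame posets. By Lemma \ref{examples}, $\PFA^{++}$ holds in $W$. In particular ${\sf MA}^+(\sigma\text{-closed})$ holds, and this implies that all ssp posets are semi-proper \cite[Theorem 26]{FMS}. So $\MM^{++}$ holds for all ssp members of $\Gamma$, and in particular for all ssp posets that add no reals. These include the posets that shoot continuous chains through projective stationary sets. Hence $\SRP$ holds and $\NS$ is saturated \cite{FJ}. By \eqref{truth}, $\Ht\models T$.
\end{proof}

\begin{thm}\label{detail}
Let $\Gamma$ be the class of tame posets, and let $A=N_1$. Then the following hold in $W$.
\begin{enumerate}
\item $\MM^{++}$ holds for all tame posets, and $\Ht\models T$.
\item Every transitive model of $T$ which has $A$ as an element is correct.
\item A set $S\subseteq\omega_1$ is stationary if and only if there is a transitive model $N$ of $T$ such that $A,S\in N$ and $S$ is stationary in $N$.
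\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{fa}. Each $\bbQ_\kappa$ is tame in $W_\kappa$, so the second alternative of Lemma \ref{structure} never occurs. This gives (2), and with it the reverse direction of (3). For the forward direction, take $N\prec\Ht$ of size $\aleph_1$ with $\omega_1\cup\{A,S\}\subseteq N$. Then $N$ is transitive, satisfies $T$, and regards $S$ as stationary.
\end{proof}

The condition in (3) is $\Sigma_1$ in $A$, and we have just seen that it has a witness in $\Ht$ when it holds. So $\NS$ is $\Pi_1$-definable over $\Ht$ in $A$. Since $u=\dd$ in $W$ and in its generic extensions, the list of tame posets in Theorem \ref{main} is given by Lemma \ref{examples}. This proves Theorem \ref{main}. The Subcomplete Forcing Axiom holds in $W$ because subcomplete posets are ssp and add no reals \cite{Jensen}.

\section{Beyond tame forcing}

By Bagaria's theorem \cite{Bagaria}, the bounded forcing axiom for a poset implies that every $\Sigma_1$ statement with parameters in $\Ht$ which the poset forces is already true.

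\begin{proof}[Proof of Theorem \ref{sharp}]
For (1), work in $W$. Completions of tame posets are tame by Lemma \ref{examples}(4), so $\MM^{++}$ holds for them. Suppose that $\bbQ$ is ssp and that $q$ forces the existence of a cap $N$. In the extension, apply Lemma \ref{kill} to $N$ and the set $\mathcal S$ of stationary subsets of $\omega_1$ from $W$. This set belongs to $N$, being definable over $\Ht^W$. We obtain a completion $(\bbQ\restrict q)*\dot\bbR$ which forces that some transitive model of $T$ containing $A$ regards a nonstationary set as stationary. This statement is $\Sigma_1$ in $A$, and it is false in $W$ by Theorem \ref{detail}(2).

For (2), let the $\Sigma_1$ formula $\varphi(S,A)$ define stationarity over $\Ht$. Let $T_A$ consist of (T1), (T5) and the statement that every stationary $S\subseteq\omega_1$ satisfies $\varphi(S,A)$. Then $\Ht\models T_A$. Suppose that some condition in an ssp poset forces that $\Ht^V$ belongs to a transitive model $N$ of $T_A$. As before, Lemma \ref{kill} gives a completion which forces that some $D$ is stationary in $N$ and yet nonstationary. Since $\varphi(D,A)$ holds in $N$, it holds in the extension. So the completion forces the false $\Sigma_1$ statement that some nonstationary set satisfies $\varphi(\cdot,A)$.
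\end{proof}

For Theorem \ref{mm} we admit posets that add caps, provided that the caps are incorrect. Destroying stationary sets after the poset given by the Laver function is also the device of \cite{Larson}.

\begin{proof}[Proof of Theorem \ref{mm}]
Let $\delta<\delta'$ be supercompact. Call an ssp poset \emph{spoiling} if it forces that no cap is correct. Let $\Gamma$ consist of the tame posets and, in case $\Ht\models T$, also of the spoiling ones. This definition is local. Let $W$ be given by the iteration of length $\delta$ for $\Gamma$, and let $A=N_1$. By Lemma \ref{fa}, in $W$ we have $\Ht\models T$, and $\MM^{++}$ holds for all tame and all spoiling posets.

To see that $\MM$ holds in $W$, it suffices to find for each ssp $\bbQ$ a spoiling poset of the form $\bbQ*\dot\bbR$. Let $h\subseteq\bbQ$ be generic. If no cap is correct in $W[h]$, let $\bbR$ be trivial. Otherwise let $N$ be the correct cap of least height. Let $D$ and $\bbR$ be given by Lemma \ref{kill} for $N$ and the stationary sets of $W$. By Lemma \ref{tower}(3), $\bbR$ adds no further caps. The caps below $N$ stay incorrect. Every other cap includes $N$, and it regards $D$ as stationary because $D$ is stationary in $W[h]$. So all caps are incorrect after forcing with $\bbR$.

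Call $(N,N')$ a \emph{bad pair} if $N$ and $N'$ are transitive models of $T$ with $A\in N\in N'$, and
\begin{enumerate}
\item[(a)] $N$ is correct and $N'$ is not;
\item[(b)] $N\models$ ``some set belongs to no transitive model of $T$'';
\item[(c)] $N'\models$ ``$N$ belongs to no transitive model of $T$''.
\end{enumerate}
The existence of a bad pair in $\Ht$ is a $\Sigma_1$ statement about $A$ over $(\Ht,\in,\NS)$. The axiom $\BMM^{++}$ says that such statements are absolute to ssp extensions. We show that this one is not.

Suppose that $(N,N')$ is a bad pair in $W$. Since $N'$ is incorrect, Lemma \ref{structure} gives a Laver stage $\kappa$ with $N_\kappa\in N'\in W_\kappa[h_\kappa]$. Then $\bbQ_\kappa$ is not tame, so $N_\kappa\models T$ and $\bbQ_\kappa$ is spoiling. Compare $N$ with $N_\kappa$ by Lemma \ref{tower}(1). If $N\in N_\kappa$, then (c) fails. If $N=N_\kappa$, then (b) fails, by the L\"owenheim--Skolem theorem in $W_\kappa$. If $N_\kappa\in N$, then $N$ is a cap added by $\bbQ_\kappa$, and so it is incorrect, contrary to (a). Hence $W$ has no bad pair.

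The cardinal $\delta'$ is supercompact in $W$. Let $W^*$ and $A^*$ be given by Theorem \ref{detail} applied over $W$ to $\delta'$, so that $\Ht^W\subseteq A^*$. In $W^*$, let $N$ be the least $T$-level with $A^*\in N$, and let $N'$ be the least $T$-level with $N\in N'$. Both have size $\aleph_1$, both are correct, and minimality gives (b) and (c). Force with the poset provided by Lemma \ref{kill} for $N'$ and the set of stationary subsets of $\omega_1$ in $N$. Then $N$ remains correct and $N'$ becomes incorrect. The stationary sets of $W$ belong to $N$, so they remain stationary. We have found an ssp extension of $W$ with a bad pair, and therefore $\BMM^{++}$ fails in $W$.
\end{proof}

The proof of Theorem \ref{detail} is not tied to the particular axioms of $T$. Replacing $T$ by a stronger theory $T'$ enlarges the class of tame posets. By Lemmas \ref{structure} and \ref{fa}, the iteration then forces $\MM^{++}$ for this larger class, and makes every transitive model of $T'$ containing $N_1$ correct. The ideal $\NS$ is again $\Pi_1$-definable, provided that $\Ht$ satisfies $T'$ in the final model.

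\begin{thebibliography}{99}
\bibitem{AS} D. Asper\'o, R. Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Annals of Mathematics 193 (2021), 793--835.
\bibitem{Bagaria} J. Bagaria, \emph{Bounded forcing axioms as principles of generic absoluteness}, Archive for Mathematical Logic 39 (2000), 393--401.
\bibitem{Baumgartner} J. Baumgartner, \emph{Applications of the Proper Forcing Axiom}, in: {\bf Handbook of Set-Theoretic Topology}, North-Holland, 1984, 913--959.
\bibitem{CV} A. Caicedo, B. Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Mathematical Research Letters 13 (2006), 393--408.
\bibitem{FJ} Q. Feng, T. Jech, \emph{Projective stationary sets and a strong reflection principle}, Journal of the London Mathematical Society 58 (1998), 271--283.
\bibitem{FM} M. Foreman, M. Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Annals of Pure and Applied Logic 76 (1995), 47--97.
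\bibitem{FMS} M. Foreman, M. Magidor, S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Annals of Mathematics 127 (1988), 1--47.
\bibitem{FS} G. Fuchs, H. Sakai, \emph{Fragments of {\sf SRP}, the nonstationary ideal, and diagonal reflection}, arXiv:2610.17547.
\bibitem{Fuchs} U. Fuchs, \emph{Donder's version of revised countable support}, arXiv:math/9207204.
\bibitem{GS} M. Goldstern, S. Shelah, \emph{The bounded proper forcing axiom}, Journal of Symbolic Logic 60 (1995), 58--73.
\bibitem{Hoffelner} S. Hoffelner, \emph{{\sf NS} saturated and $\Delta_1$-definable}, arXiv:1701.07230.
\bibitem{HLSW1} S. Hoffelner, P. Larson, R. Schindler, L. Wu, \emph{Forcing axioms and the definability of the nonstationary ideal on the first uncountable}, Journal of Symbolic Logic, published online 2023; arXiv:2208.05288.
\bibitem{HLSW2} S. Hoffelner, P. Larson, R. Schindler, L. Wu, \emph{{\sf PFA} and the definability of the nonstationary ideal}, Journal of Symbolic Logic, published online 2025; arXiv:2310.13784.
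\bibitem{Jensen} R. Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing}, in: {\bf E-Recursion, Forcing and C$^*$-Algebras}, World Scientific, 2014, 83--182.
\bibitem{Larson} P. Larson, \emph{Martin's Maximum and definability in $H(\aleph_2)$}, Annals of Pure and Applied Logic 156 (2008), 110--122.
\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel Journal of Mathematics 29 (1978), 385--388.
\bibitem{LSS} P. L\"ucke, R. Schindler, P. Schlicht, \emph{$\Sigma_1(\kappa)$-definable subsets of $H(\kappa^+)$}, Journal of Symbolic Logic 82 (2017), 1106--1131.
\bibitem{Moore} J. Moore, \emph{Set mapping reflection}, Journal of Mathematical Logic 5 (2005), 87--97.
\bibitem{Shelah} S. Shelah, {\bf Cardinal Arithmetic}, Oxford University Press, 1994.
\bibitem{Taylor} A. Taylor, \emph{Regularity properties of ideals and ultrafilters}, Annals of Mathematical Logic 16 (1979), 33--55.
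\bibitem{Woodin} W. H. Woodin, {\bf The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.
\end{thebibliography}

\end{document}
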